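# Homeomorphisms of the annulus with a transitive lift: the exact speed of $B^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a homeomorphism of the closed annulus, isotopic to the identity, with a transitive lift whose rotation interval is $[\alpha,\beta]$. When both boundary rotation numbers are positive, Addas-Zanata and Tal found a closed connected unbounded set in the left half of the strip, with dense projection, whose points drift to the left at some positive rate. We prove that all these points have rotation number exactly $\alpha$, with bounded deviation, and that any two such sets contain translates of each other. Such a set exists as soon as $\alpha$ is not a boundary rotation number, and an area preserving example shows that this hypothesis cannot be omitted. The main tool is a theorem about arbitrary Birkhoff regions of instability: the front of a closed connected set that is unbounded on one side can only move with speed $\alpha$, $\beta$, or one of the two boundary rotation numbers.

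## 1. Introduction and statements of the main results

Throughout, $f$ is a homeomorphism of $A=S^1\times[0,1]$ that preserves the orientation and each boundary circle. We fix a lift $F$ of $f$ to the strip $\tilde A=\mathbb R\times[0,1]$ and denote the covering map by $p$. The coordinates on $\tilde A$ are $x=p_1$ and $y=p_2$, and $E+k$ stands for $E+(k,0)$. For $n\in\mathbb Z$ put
$$D_n(z)=p_1(F^nz)-p_1(z).$$
The rotation number of $z$, or of $p(z)$, is $\lim_{n\to+\infty}D_n(z)/n$ when this limit exists. The rotation numbers of invariant measures fill the interval $[\alpha,\beta]$, where
$$\alpha=\lim_{n\to+\infty}\tfrac1n\min D_n,\qquad \beta=\lim_{n\to+\infty}\tfrac1n\max D_n .$$
We write $\rho_i$ for the rotation number on $\partial_i=\mathbb R\times\{i\}$, $i=0,1$. The lift is *transitive* if it has a dense orbit. Equivalently, for all nonempty open sets $U,V$ there is $n\ge1$ with $F^nU\cap V\ne\emptyset$.

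Boyland asked whether an area preserving $F$ with zero mean rotation and $\beta>0$ must have $\alpha<0$. This question led Addas-Zanata and Tal [1] to study the set $B^-$, the union of the unbounded components of
$$\{z:\ p_1(F^nz)\le0\text{ for all }n\ge0\}.$$
Suppose that $F$ is transitive and $\rho_0,\rho_1>0$. Their main theorem gives a component $\Gamma$ of $B^-$ such that $p(\Gamma)$ is dense, $\Gamma-1\subset\Gamma$, $F(\Gamma)\subset\Gamma$, and $\limsup D_n/n<-d$ on $\Gamma$ for some unspecified $d>0$.

Boyland's question was later settled with forcing theory by Le Calvez and Tal [7], and in its strong form by Conejeros and Tal [3]. To describe another result of [3], call $N_0(\varepsilon)=\mathbb R\times[0,\varepsilon)$ and $N_1(\varepsilon)=\mathbb R\times(1-\varepsilon,1]$, for $0<\varepsilon<1$, the *collars* of the boundary lines. We say that $A$ is a (Birkhoff) *region of instability* if, for every $\varepsilon$, some forward orbit goes from $N_0(\varepsilon)$ to $N_1(\varepsilon)$ and some forward orbit goes from $N_1(\varepsilon)$ to $N_0(\varepsilon)$. This holds when $F$ is transitive. Theorem B of [3] states that in a region of instability with $\alpha<\min(\rho_0,\rho_1)$ one has $D_n\ge n\alpha-C$ for all $n\ge0$. More recently, Pirán [9] used rotational horseshoes to build stable and unstable continua that are dense in a chaotic sea.

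To our knowledge, these works leave open both the optimal value of $d$ and the boundary hypothesis that the theorem of [1] really needs. We address both points.

A *tail* is a nonempty closed set $Z\subset\tilde A$, bounded on the right, all of whose components are unbounded. Its *front* is $m(Z)=\max p_1(Z)$, and its *speed* is $\lim_{n\to+\infty}m(F^nZ)/n$. A tail is *slow* if its speed is smaller than both $\rho_0$ and $\rho_1$.

**Theorem 1.** *Suppose that $F$ is transitive and $\alpha<\min(\rho_0,\rho_1)$. Then $\alpha<0$, and there are a closed connected unbounded set $\Gamma\subset(-\infty,0]\times[0,1]$ and positive integers $C,k$ such that:*

(a) *$p(\Gamma)$ is dense in $A$, $\Gamma-1\subset\Gamma$ and $F(\Gamma)\subset\Gamma$;*

(b) *$|D_n(z)-n\alpha|\le C+|p_1(z)|$ for all $z\in\Gamma$ and $n\ge0$;*

(c) *every slow tail $Z$ is connected and satisfies $\Gamma+j-k\subset Z\subset\Gamma+j+k$ for some $j\in\mathbb Z$.*

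In the setting of [1] this gives the following description of $B^-$.

**Corollary 1.** *If $F$ is transitive and $\rho_0,\rho_1>0$, then $B^-$ is connected and each of its points has rotation number $\alpha$, with bounded deviation. Every closed connected unbounded subset of $B^-$ contains an integer translate of $B^-$, and so has dense projection.*

Thus the inequality of [1] holds exactly when $d<|\alpha|$. The value of the speed comes from the next two theorems, which do not assume transitivity.

**Theorem 2.** *If $A$ is a region of instability, then every tail has a speed, and the set of these speeds is $\{\alpha,\beta,\rho_0,\rho_1\}$.*

**Theorem 3.** *If $A$ is a region of instability and $Z$ is a slow tail, then $m(F^nZ)-n\alpha$ is bounded for $n\ge0$. So is $D_n(z)-n\alpha$, for each $z\in Z$.*

The last two theorems describe what survives, and what fails, when nothing is assumed about the boundary.

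**Theorem 4.** *Let $F$ be transitive.*

(a) *For each $s\in\{\alpha,\beta,\rho_0,\rho_1\}$ there is a dense, connected, $f$-invariant subset of $A$ all of whose points have rotation number $s$.*

(b) *The speed of $B^-$ is the largest nonpositive number among $\alpha,\rho_0,\rho_1$, and some point of $B^-$ has this rotation number.*

**Theorem 5.** *There is an area preserving $f$ with a transitive lift such that $\alpha=\rho_0=-1$, $\beta=\rho_1=1$ and $B^-=(-\infty,0]\times\{0\}$. So Theorem 1(a) is false without the boundary hypothesis.*

The proofs are elementary and do not use forcing theory. We take from [1, Section 3] the idea that a tail and a short vertical segment enclose a trapping region. Lemmas 1(a) and 7 below adapt Lemmas 3 and 4 of [1]. Sets like $B^-$ in a moving frame were used on the torus by Kocsard [5].

Our strategy is to run the trapping argument in a frame that moves at an arbitrary real speed. This proves Theorem 2. A compactness argument then makes the trapping uniform near the fronts of all iterates of $B^-$, which gives Theorem 3. For Theorem 1 we show that the iterates of any disc around a point far to the left in $B^-$ fall into these traps.

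## 2. Basic tools

In Sections 2–6, $A$ is a region of instability.

### 2.1 Preliminaries

Instability passes to $F^{-1}$ and to the conjugates of $F$ by the reflections $S(x,y)=(-x,y)$ and $(x,y)\mapsto(x,1-y)$. By uniform continuity it also passes to $F^q-j$ for all integers $q\neq0$ and $j$. The second reflection lets us exchange the roles of $\partial_0$ and $\partial_1$.

Since $\min D_n$ is superadditive, $\min D_n\le n\alpha$ for $n\ge0$. On $\partial_i$ we have $|D_n-n\rho_i|<1$ for all $n\in\mathbb Z$. For a set $Q$ we write $m(Q)=\sup p_1(Q)$ and $l(Q)=\inf p_1(Q)$, and call $m(Q)-l(Q)$ its *width*.

Adding a left end $L$ and a right end $R$ turns $\tilde A$ into a closed disc $\hat A$. We use the following standard fact.

> **Crossing property.** If a continuum in $\hat A$ contains two points of the boundary circle, then it meets every connected set that meets both open arcs between these points.

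By the boundary bumping theorem, the following are equivalent for a nonempty closed set $Z$ bounded on the right:

- $Z$ is a tail;
- $Z\cup\{L\}$ is a continuum;
- $Z$ has no nonempty compact relatively open subset.

So the closure of a union of tails is a tail, provided that it is bounded on the right.

Limits of sets are Hausdorff limits of their closures in $\hat A$, with the ends then removed. Let $Q_n$ be tails, or continua whose widths tend to infinity, and let $m(Q_n)$ be bounded. Then a subsequence converges to a tail $Z$. Along it, $m(F^jQ_n)\to m(F^jZ)$ for each $j$, and every open set meeting $Z$ eventually meets $Q_n$.

**Lemma 1.** *For each $\delta$ there are $k\ge1$ and $C$ such that:*

(a) *for every tail $Z$, either $Z$ meets $N_0(\delta)$ or $F^kZ$ meets $N_1(\delta)$;*

(b) *for every $n\in\mathbb Z$, $\ \max D_n\le C+\sup\{D_n(z):z\in N_0(\delta)\cup N_1(\delta)\}$.*

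*Proof.* By instability there is $k$ such that the open set $N_0(\delta)\cup F^{-k}N_1(\delta)$ is connected. It contains an arc $\sigma$ that crosses the strip from $\partial_0$ to $\partial_1$, together with all integer translates of $\sigma$. Every tail meets one of these translates, which proves (a).

We have $D_n(z)=D_n(F^kz)+D_k(z)-D_k(F^nz)$. So on $\sigma$ the function $D_n$ exceeds the supremum in (b) by at most $2\max|D_k|$. Now take any $z$ and translate it so that $l(\sigma)-2\le p_1(z)\le l(\sigma)-1$. Then $F^nz$ lies on the left of $F^n\sigma$. Hence
$$D_n(z)\le m(F^n\sigma)-l(\sigma)+2\le \max_\sigma D_n+m(\sigma)-l(\sigma)+2.\qquad\square$$

### 2.2 Pockets

Let $Z$ be a tail disjoint from $\partial_0\cup\partial_1$, and let $a\le m(Z)$. The *door* $v_i(Z,a)$ is the closed vertical segment from $(a,i)$ to the nearest point of $Z$ with abscissa $a$. The *pocket* $P_i(Z,a)$ is the component of $\tilde A\setminus(Z\cup v_i(Z,a))$ that contains $(-\infty,a)\times\{i\}$.

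**Lemma 2.**

(a) *$P_i(Z,a)$ misses $(a,\infty)\times\{i\}$, the set $\{x>m(Z)\}$, and every collar of $\partial_{1-i}$ that is disjoint from $Z$.*

(b) *Let $G=F^q$ with $q\in\mathbb Z$. If $b\le m(GZ)$ and $G(v_i(Z,a))\subset\{x<b\}$, then $G(P_i(Z,a))\subset P_i(GZ,b)$. In particular, $P_i(Z,a)$ increases with $a$.*

(c) *A continuum $Q\subset\tilde A\setminus Z$ misses $P_i(Z,a)$ for all sufficiently negative $a$.*

*Proof.* Write $v=v_i(Z,a)$ and $P=P_i(Z,a)$.

(a) Apply the crossing property to the continuum $Z\cup v\cup\{L\}$ and its points $L$ and $(a,i)$. It shows that $P$ misses $(a,\infty)\times\{i\}$ and $\partial_{1-i}$. The other sets in the statement are connected, miss $Z\cup v$ and meet $\partial_{1-i}$. So they miss $P$.

(b) Let $v'=v_i(GZ,b)$. The set $v'\setminus GZ$ is connected and misses $G(Z\cup v)$. It contains $(b,i)$, which is not in $G(P)$ by (a). So $G(P)$ misses $GZ\cup v'$. Since $G(P)$ is connected and contains a left half-line of $\partial_i$, it lies in $P_i(GZ,b)$.

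(c) If $Q$ meets some pocket $P_i(Z,a_0)$, there is a path $\gamma$ in $\tilde A\setminus Z$ from $Q$ to $\partial_i$. For $a<l(Q\cup\gamma)$, the connected set $Q\cup\gamma$ misses $Z\cup v$ and meets $(a,\infty)\times\{i\}$. So it misses $P$. $\square$

### 2.3 Steady tails

A tail $\Theta$ is *$r$-steady* if $m(F^n\Theta)-nr$ is bounded above as $n$ ranges over all of $\mathbb Z$.

**Lemma 3.** *Let $Z$ be a tail, and put $m_n=m(F^nZ)$ and $u_n=m_n-nr$ for $n\ge0$. Suppose either that $(u_n)$ is bounded, or that $\limsup u_n=+\infty$ and $\liminf u_n/n\le0$. Then there is an $r$-steady tail whose whole orbit misses every collar missed by the forward orbit of $Z$.*

*Proof.* We take a limit of the tails $F^nZ-\lceil m_n\rceil$ along suitable times $n\to\infty$. The assertion on collars is then automatic. If $(u_n)$ is bounded, any limit is $r$-steady.

In the second case, let $c=\max|D_1|+|r|+1$. Given $H\ge1$, choose $n_1\ge H$ with $u_{n_1}\ge u_0+H+1$, and put $w_n=u_n-n/n_1$. Choose $n_2>n_1$ with $w_{n_2}\le u_0$, and let $n$ maximize $w$ on $[0,n_2]$. We have $w_n\ge u_0+H$, and $w$ changes by at most $c$ at each step. So $n$ is at distance at least $H/c$ from both $0$ and $n_2$. Therefore
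$$m_{n+j}-m_n\le jr+|j|/H\qquad\text{for }|j|\le H/c.$$
A limit along these times, as $H\to\infty$, is $r$-steady. $\square$

Suppose in particular that $m_{n+j}\le m_n+m_j+2$ for all $n,j\ge0$. By subadditivity, $r=\lim m_n/n$ exists and $m_n\ge nr-2$. So Lemma 3 applies with this $r$.

**Lemma 4.** *There is an $\alpha$-steady tail.*

*Proof.* Let $V^-=\{x\le0\}$ and $m_n=m(F^{-n}V^-)$. Since $F^{-n}V^-\subset V^-+\lceil m_n\rceil$, we have $m_{n+j}\le m_n+m_j+1$. Also $m_n/n\to-\alpha$. Apply Lemma 3 to $F^{-1}$ with $r=-\alpha$. $\square$

## 3. Proof of Theorem 2

### 3.1 The possible speeds

**Proposition 1.** *If $\Theta$ is an $r$-steady tail, then $r\in\{\alpha,\beta,\rho_0,\rho_1\}$. If moreover the orbit of $\Theta$ misses a collar of $\partial_1$, then $r=\rho_0$.*

*Proof.* Translate $\Theta$ so that $m(F^n\Theta)\le nr$ for all $n\in\mathbb Z$. Following one point of $\Theta$ forwards and backwards gives $\alpha\le r\le\beta$.

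For $t\in\mathbb R$, let $\Theta_t$ be the closure of the union of the sets $F^n\Theta+k$ with $n,k\in\mathbb Z$ and $nr+k\le t$. These tails increase with $t$, and
$$m(\Theta_t)\le t,\qquad F\Theta_t=\Theta_{t+r},\qquad \Theta_t+1=\Theta_{t+1}.$$
If $\Theta_t$ meets $\partial_i$, then following a common point in both directions gives $r=\rho_i$.

Say that $\Theta_0$ *approaches* $\partial_i$ if it meets every collar of $\partial_i$. By Lemma 1(a), it approaches at least one boundary line.

**Claim.** *Suppose that the sets $\Theta_t$ miss $\partial_0\cup\partial_1$, that $\Theta_0$ approaches $\partial_i$, and that $r\ne\rho_i$. Then $\Theta_0$ also approaches $\partial_{1-i}$, and there are $\delta,C$ such that*
$$D_n\le nr+C\ \text{ on }N_i(\delta)\quad\text{whenever }n(r-\rho_i)\ge0.\tag{1}$$

To prove the claim, choose an integer $q$, possibly negative, with $q(r-\rho_i)>2$. Then $D_q<qr-1$ on $\partial_i$, and hence on some $N_i(\varepsilon)$. Let $a$ be the abscissa of a point of $\Theta_0\cap N_i(\varepsilon)$, and put $P_t=P_i(\Theta_t,a+\lfloor t\rfloor)$.

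Since $\Theta_t\supset\Theta_0+\lfloor t\rfloor$, the door of $P_t$ lies in $N_i(\varepsilon)$. On its image under $F^q$ we therefore have
$$x<a+\lfloor t\rfloor+qr-1<a+\lfloor t+qr\rfloor .$$
Lemma 2(b) gives $F^qP_t\subset P_{t+qr}$. So, for $j\ge0$,
$$F^{jq}P_0\subset P_{jqr}\subset\{x\le jqr\}.$$
For small $\delta$, the pocket $P_0$ contains $N_i(\delta)\cap\{a-2\le x\le a-1\}$. By periodicity, (1) holds for $n=jq$. It then holds for all $n$ of the same sign as $q$, with a larger $C$.

If $\Theta_0$ missed a collar of $\partial_{1-i}$, so would every $\Theta_t$, and by Lemma 2(a) so would every $P_t$. No forward orbit of $F^q$ starting in $N_i(\delta)$ could reach that collar, which contradicts instability. This proves the claim.

For the second assertion of the proposition, suppose that the orbit of $\Theta$ misses a collar of $\partial_1$ and that $r\neq\rho_0$. Then the $\Theta_t$ miss both boundary lines, and $\Theta_0$ approaches $\partial_0$ but not $\partial_1$. This contradicts the claim.

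For the first assertion, assume $r\notin\{\rho_0,\rho_1\}$. By the claim, (1) holds for both $i=0$ and $i=1$, with common $\delta$ and $C$. There are three cases.

*Case $r>\rho_0,\rho_1$.* Lemma 1(b) gives $\max D_n\le nr+C'$ for $n\ge0$. So $r=\beta$.

*Case $r<\rho_0,\rho_1$.* Lemma 1(b) gives $\max D_{-n}\le-nr+C'$ for $n\ge0$, that is, $\min D_n\ge nr-C'$. So $r=\alpha$.

*Case $r$ between $\rho_0$ and $\rho_1$.* Say $\rho_0<r<\rho_1$. Choose $j$ with $j(\rho_1-r)>2C+1$, and then $\delta'\le\delta$ with $D_j>j\rho_1-1$ on $N_1(\delta')$. Take $z\in N_0(\delta)$ and $n\ge0$ with $F^nz\in N_1(\delta')$. By (1) for $i=1$,
$$D_n(z)=-D_{-n}(F^nz)\ge nr-C.$$
Hence $D_{n+j}(z)>nr-C+j\rho_1-1>(n+j)r+C$. This contradicts (1) for $i=0$, so the case does not occur. $\square$

**Proposition 2.** *Every tail $Z$ has a speed, which belongs to $\{\alpha,\beta,\rho_0,\rho_1\}$. If the forward orbit of $Z$ misses a collar of $\partial_1$, this speed is $\rho_0$.*

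*Proof.* If $m(F^nZ)/n$ did not converge, Lemma 3 would give an $r$-steady tail for every $r$ strictly between its lower and upper limits. This contradicts Proposition 1. So $Z$ has a speed $s$.

Let $E=\tilde A$ for the first assertion, and let $E$ be the complement of the collar for the second. Fix $r>s$, and let $X$ be the largest tail such that
$$F^nX\subset E\cap\{x\le nr\}\quad\text{for all }n\ge0 .$$
It exists and contains a translate of $Z$. Put $m_n=m(F^nX)$.

By maximality, $F^jX\subset X+\lceil jr\rceil$, so $m_{n+j}\le m_n+jr+1$. Using maximality again, we get $F^nX\subset X+\lceil m_n\rceil+1$. Hence $m_{n+j}\le m_n+m_j+2$.

By Lemma 3 and Proposition 1, the speed of $X$ is one of the four numbers, and it is $\rho_0$ in the second case. It also lies in $[s,r]$. Now let $r$ decrease to $s$. $\square$

The half-line $(-\infty,0]\times\{i\}$ has speed $\rho_i$, the half-strip $\{x\le0\}$ has speed $\beta$, and the tail of Lemma 4 has speed $\alpha$. This completes the proof of Theorem 2.

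### 3.2 Orbits that avoid a collar

We record a consequence for later use. Let $\Lambda(\varepsilon)$ be the component containing $S^1\times\{0\}$ of the compact set
$$\bigcap_{n\ge0}f^{-n}\big(S^1\times[0,1-\varepsilon]\big).$$
This construction and the first assertion below go back to Birkhoff. For area preserving maps, results related to the second assertion appear in [3, 4, 6].

**Proposition 3.** *The set $\Lambda(\varepsilon)$ meets $S^1\times\{1-\varepsilon\}$, and all components of $p^{-1}(\Lambda(\varepsilon))$ are unbounded. Every point of $\Lambda(\varepsilon)$ has rotation number $\rho_0$.*

*Proof.* By instability there are arbitrarily short vertical segments $u$, starting on $S^1\times\{0\}$, such that some $f^{-n}(u)$ reaches height $1-\varepsilon$. Take the least such $n$, and follow $f^{-n}(u)$ from the boundary to its first point of that height. The first $n$ iterates of this arc stay in $\{y\le1-\varepsilon\}$, and $n\to\infty$ as $u$ shrinks. A Hausdorff limit of these arcs lies in $\Lambda(\varepsilon)$ and reaches height $1-\varepsilon$.

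Let $K\subset A$ be any continuum containing $S^1\times\{0\}$. A nonempty compact relatively open subset of $p^{-1}(K)$ would project onto $K$. It would then meet $\partial_0$, and so contain it, which is absurd. Hence all components of $p^{-1}(K)$ are unbounded.

Now let $K$ be the invariant continuum $\bigcap_{n\ge0}f^n\Lambda(\varepsilon)$, put $\tilde K=p^{-1}(K)$, and fix $\eta>0$. We claim that there are $N\ge1$ and $W$ such that every continuum $Q\subset\tilde K$ of width at least $W$ satisfies
$$|m(F^NQ)-m(Q)-N\rho_0|\le N\eta,\qquad |l(F^NQ)-l(Q)-N\rho_0|\le N\eta.\tag{2}$$

Let $Y$ be the largest tail in $\tilde K\cap\{x\le0\}$. By Proposition 2, applied to $F$ and to $F^{-1}$, all large $N$ satisfy $m(F^{\pm N}Y)<\pm N\rho_0+N\eta-1$. For such an $N$, all sufficiently wide continua $Q\subset\tilde K$ satisfy
$$m(F^{\pm N}Q)\le m(Q)\pm N\rho_0+N\eta .$$
Indeed, otherwise we could translate wider and wider counterexamples so that $m(Q)\in[-1,0]$. A limit of them would be a tail in $Y$ contradicting the choice of $N$.

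The map $F^N$ changes widths by a bounded amount. So for $Q$ wide enough we may apply these inequalities to both $Q$ and $F^NQ$, which gives the first half of (2). Conjugating by $S$ gives the second half.

Let $z\in\tilde K$, $j\ge1$ and $w=W+2jN\eta$. By boundary bumping, the component $Q$ of $z$ in $\tilde K\cap\{|x-p_1(z)|\le w\}$ has width between $w$ and $2w$. Each application of (2) loses at most $2N\eta$ in width, so we can apply it $j$ times. We obtain
$$|D_{jN}(z)-jN\rho_0|\le jN\eta+2w=5jN\eta+2W.$$
Thus there is $n$ such that $|D_n-n\rho_0|<6n\eta$ on $\tilde K$, and hence on the lift of a neighbourhood of $K$. Every forward orbit in $\Lambda(\varepsilon)$ eventually stays in that neighbourhood. Since $\eta$ is arbitrary, its rotation number is $\rho_0$. $\square$

## 4. Proof of Theorem 3

By Theorem 2, a slow tail exists exactly when $\alpha<\min(\rho_0,\rho_1)$, and it then has speed $\alpha$. Choose integers $q\ge1$ and $j$ with $q\alpha<j<q\min(\rho_0,\rho_1)-2$. Replacing $F$ by $F^q-j$ changes neither the slow tails nor the conclusion of the theorem. So we may assume that
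$$\alpha<0\qquad\text{and}\qquad D_1>1\text{ on }\partial_0\cup\partial_1.\tag{3}$$
Fix $\varepsilon$ such that $D_{-1}<-1$ on $N_0(\varepsilon)\cup N_1(\varepsilon)$.

Let $B$ be the set $B^-$ of this map, that is, the largest tail whose forward orbit lies in $\{x\le0\}$. It is slow, it misses $\partial_0\cup\partial_1$, and it contains a translate of every slow tail. With $m_n=m(F^nB)$, maximality gives
$$B-1\subset B,\qquad FB\subset B,\qquad F^nB\subset B+\lceil m_n\rceil.\tag{4}$$
Hence $m_{n+j}\le m_n+m_j+1$, and so $m_n\ge n\alpha-1$.

We say that a set meets a collar *over* an interval $I$ if it contains a point of the collar with abscissa in $I$.

**Lemma 5.** *Let $Z$ be a tail disjoint from $\partial_0\cup\partial_1$. Suppose that each of $Z,FZ,\dots,F^nZ$ meets $N_i(\varepsilon)$ over $[a-1,a]$. Then*
$$F^{-n}P_i(F^nZ,a-1)\subset P_i(Z,a')\quad\text{for some }a'\le a.$$

*Proof.* Choose $a_j\in[a-1,a]$ such that the door $v_i(F^jZ,a_j)$ lies in $N_i(\varepsilon)$. The image of this door under $F^{-1}$ lies in $\{x<a-1\}$. By Lemma 2(b),
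$$F^{-1}P_i(F^jZ,a_j)\subset P_i(F^{j-1}Z,a_{j-1})\qquad(1\le j\le n).$$
Since $P_i(F^nZ,a-1)\subset P_i(F^nZ,a_n)$, we can take $a'=a_0$. $\square$

Consider the tails $Z\subset B$ with $m(Z)\ge-1$. They form a compact family. None of them has speed $\rho_0$ or $\rho_1$, so by Proposition 2 the forward orbit of each one meets both $N_0(\varepsilon)$ and $N_1(\varepsilon)$. Meeting an open set is an open condition. By compactness there is $M$ such that the forward orbit of each of these tails meets $N_i(\varepsilon)\cap\{x>-M\}$, for $i=0,1$.

Fix $n\ge0$, put $a=m_n-M$, and apply this to $Z=F^nB-\lceil m_n\rceil$. By (4), the set $F^nB$ contains its forward iterates and its translates to the left. So it meets $N_i(\varepsilon)$ over $[a-1,a]$, and so do the larger sets $B,FB,\dots,F^{n-1}B$. Lemmas 5 and 2(a) give
$$F^{-n}P_i(F^nB,a-1)\subset\{x\le0\}.$$

Choose $\delta$, independent of $n$, such that $B$ misses $N_i(\delta)\cap\{x\ge-M-4\}$ for $i=0,1$. By (4), the rectangle $N_i(\delta)\cap\{a-3\le x\le a-2\}$ misses $F^nB$, so it lies in $P_i(F^nB,a-1)$. By periodicity,
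$$D_{-n}\le-m_n+M+3\quad\text{on }N_0(\delta)\cup N_1(\delta).$$

Lemma 1(b) now gives $\min D_n\ge m_n-C$, with $C$ independent of $n$. Recall that $\min D_n\le n\alpha\le m_n+1$. After increasing $C$, we have for all $n\ge0$
$$m_n\le\min D_n+C,\qquad m_n\le n\alpha+C,\qquad \min D_n\ge n\alpha-C.\tag{5}$$
The last inequality is Theorem B of [3], which the argument recovers along the way. Every slow tail lies in a translate of $B$, so (5) proves Theorem 3. $\square$

## 5. Proof of Theorem 1

The bound $D_n\ge n\alpha-C$ also holds for the original lift, with another constant. Since this lift is transitive, $\alpha<0$. Moreover,
$$m(F^nQ)-n\alpha\to+\infty\quad\text{for every compact }Q\text{ with nonempty interior.}\tag{6}$$
Indeed, for any $j\ge1$, some $z\in Q$ has a forward iterate so close to $\partial_0$ that $D_j>j\rho_0-1$ there. For all large $n$ we then have $D_n(z)-n\alpha\ge j(\rho_0-\alpha)-2C-1$.

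Property (6) passes to the maps $F^q-j$ with $q\ge1$. In Sections 5.1 and 5.2 we use no other consequence of transitivity. There we assume (3) and keep the notation $\varepsilon,B,m_n,C$ of Section 4.

### 5.1 Slow tails visit both collars in every unit interval

**Lemma 6.** *For all $\eta\in(0,1)$ and $c>0$ there is $M$ such that every tail $Z\subset B$ with $m(Z)\ge-c$ meets both $N_0(\eta)$ and $N_1(\eta)$ over $[a-1,a]$, for every $a\le-M$.*

*Proof.* By symmetry it is enough to treat $N_1(\eta)$.

*Step 1: there is $x_0$ such that all these tails meet $N_1(\eta)$ at abscissa $x_0$.*

Put $b=-c-C-2$, and choose $\delta$ such that $[b-1,b]\times[0,\delta)$ misses $B$. By instability, some $z\in N_1(\eta)$ has a forward iterate $F^nz$ in this rectangle. Let $u$ be the vertical segment from $F^nz$ to $\partial_0$, and let $\gamma=F^{-n}u+\lceil m_n\rceil$.

By (4), $F^n\gamma$ misses $F^nB$, so $\gamma$ misses $B$. By (5),
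$$m(\gamma)\le b-\min D_n+m_n+1<-c.$$
The arc $\gamma$ joins $\partial_0$ to a point of $N_1(\eta)$. Continue it by a vertical segment up to $\partial_1$. The resulting path crosses the strip inside $\{x<-c\}$, so it meets $Z$. It can only do so on the vertical segment. This proves Step 1.

*Step 2.* Replace $Z$ by a component with the same front. By Step 1 with smaller values of $\eta$, the set $Z$ meets every collar of $\partial_1$. It is closed and misses $\partial_1$, so it meets $N_1(\eta)$ arbitrarily far to the left.

Let $\tilde\Lambda=p^{-1}(\Lambda(\eta))$. This set misses $N_1(\eta)$. It also misses $B$, because its points have rotation number $\rho_0>0$ by Proposition 3.

Given $a\le x_0-1$, the same proposition provides a point $(t,1-\eta)\in\tilde\Lambda$ with $t\in[a-1,a]$, and its component $Y$ in $\tilde\Lambda$ is unbounded. Put $v=\{t\}\times[1-\eta,1]$. The closure of $Y\cup v$ in $\hat A$ is a continuum joining $(t,1)$ to $L$ or to $R$.

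Choose two points of $Z\cap N_1(\eta)$, one with abscissa less than $t$ and one with abscissa $x_0>t$. Join each of them vertically to $\partial_1$. By the crossing property, the union of $Z$ and these two segments meets $Y\cup v$. The segments miss $Y\cup v$, and $Z$ misses $Y$. So $Z$ meets $v\setminus Y$, which lies in $N_1(\eta)$. $\square$

### 5.2 Every slow tail contains a translate of $B$

**Proposition 4.** *There is $k$ such that every slow tail $Z$ satisfies $B+j-k\subset Z\subset B+j$ for some $j\in\mathbb Z$.*

*Proof.* By Theorem 3 we can translate $Z$ so that
$$-1<\sup_{n\ge0}\,\big(m(F^nZ)-n\alpha\big)\le0 .$$
Then $F^nZ-\lceil n\alpha\rceil\subset B$ for every $n\ge0$, and in particular $Z\subset B$. Choose $n_0$ with $m(F^{n_0}Z)>n_0\alpha-1$. By (5), the front of $F^nZ-\lceil n\alpha\rceil$ is at least $-C-2$ for all $n\ge n_0$.

We now choose four constants, none of which depends on $Z$.

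- Let $M$ be given by Lemma 6 for $\eta=\varepsilon$ and $c=C+2$.
- Choose $\delta$ such that $B$ misses $N_0(\delta)\cap\{x\ge-M-6\}$.
- The map $F^*=SF^{-1}S$ also satisfies (3). Let $M^*$ be given by Lemma 6 for $F^*$, with $\eta=\delta$ and $c=1$.
- Let $k$ be a positive integer with $k\ge C+M+M^*+4$.

Suppose that some $w\in B-k$ is not in $Z$, and let $Q$ be a compact connected neighbourhood of $w$ that misses $Z$. Consider the rectangles
$$U_n=(n\alpha-M-5,\ n\alpha-M-1)\times[0,\delta).$$
We prove two incompatible statements.

*Step 1: $F^nQ$ misses $U_n$ for all large $n$.*

Let $n\ge n_0$ and $a=n\alpha-M$. Since $\alpha<0$, the choice of $M$ shows that $F^jZ$ meets $N_0(\varepsilon)$ over $[a-1,a]$ for all $n_0\le j\le n$. By the choice of $\delta$, the rectangle $U_n$ misses $F^nZ$, so $U_n\subset P_0(F^nZ,a-1)$. Lemma 5 gives
$$F^{n_0-n}U_n\subset P_0(F^{n_0}Z,a'_n)\quad\text{with }a_n'\le n\alpha-M.$$
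As $a'_n\to-\infty$, Lemma 2(c) shows that $F^{n_0}Q$ misses this pocket for large $n$.

*Step 2: $F^nQ$ meets $U_n$ for infinitely many $n$.*

Put $l_n=l(F^nQ)$. Since $w\in B-k$, the inequalities (5) give
$$l_0-C\le l_n-n\alpha\le C-k.$$
Choose a sequence of times along which $l_n-n\alpha$ tends to its lower limit. Passing to a subsequence, we may assume that $n\alpha-\lfloor l_n\rfloor\to\theta$ and that $F^nQ-\lfloor l_n\rfloor$ converges to a set $Y$. Then $\theta\ge k-C$ and $0\le l(Y)\le1$. By (6) the widths of the sets $F^nQ$ tend to infinity, so $SY$ is a tail.

For each $j\ge0$, the choice of the sequence gives
$$l(F^{-j}Y)=\lim\,(l_{n-j}-\lfloor l_n\rfloor)\ge-j\alpha\ge0 .$$
Thus $SY$ lies in the set $B^-$ of $F^*$, and $m(SY)\ge-1$. By the choice of $M^*$, the set $Y$ meets $N_0(\delta)$ over $[b,b+1]$ for every $b\ge M^*$. We may take $b=\theta-M-4$. It follows that $F^nQ$ meets $U_n$ for all large $n$ in our sequence.

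This contradiction shows that $B-k\subset Z$. $\square$

### 5.3 Conclusion

We return to the original transitive lift.

**Lemma 7.** *Let $F$ be transitive. If $\Sigma\subset A$ is connected, $f(\Sigma)=\Sigma$, and $\overline\Sigma$ meets both boundary circles, then $\Sigma$ is dense.*

*Proof.* Suppose not, and let $W$ be a component of $\tilde A\setminus(p^{-1}(\overline\Sigma)\cup\partial_0\cup\partial_1)$. These components are permuted by $F$ and by the integer translations. By transitivity there are $a,b\ge1$ with $F^aW=W$ and $F^bW=W+1$. Hence $W=F^{ab}W=W+a$.

A path in $W$ from a point $z$ to $z+a$ projects to an essential loop in the interior of $A$. This loop separates the boundary circles and misses the connected set $\overline\Sigma$, which is impossible. $\square$

Each component of a slow tail is a slow tail. By Proposition 4 it contains a translate of $B$, and any two translates of $B$ are nested. So every slow tail is connected.

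Proposition 4 also shows that all slow tails have the same projection $p(B)$. This set is $f$-invariant, because $F$ and $F^{-1}$ send slow tails to slow tails. By Lemmas 6 and 7 it is dense.

Let $\Gamma$ be the largest tail with $m(F^n\Gamma)\le n\alpha$ for all $n\ge0$. It exists by Lemma 4, and it is slow. By maximality, and because $\alpha<0$, we have $\Gamma-1\subset\Gamma$ and $F\Gamma\subset\Gamma$. This proves (a).

For $z\in\Gamma$ we have $-C\le D_n(z)-n\alpha\le|p_1(z)|$, which gives (b). Applying Proposition 4 to both $Z$ and $\Gamma$ gives the inclusions in (c). Theorem 1 is proved. $\square$

*Proof of Corollary 1.* Transitivity gives $\alpha\le0<\min(\rho_0,\rho_1)$, so Theorem 1 applies. The set $B^-$ contains $\Gamma$, and every tail contained in $B^-$ is slow. Now use Theorems 1 and 3. $\square$

## 6. Proof of Theorem 4

(a) For $s=\rho_0$, take $\Sigma=\bigcup_\varepsilon\Lambda(\varepsilon)$. This set is connected and forward invariant. It is also backward invariant. Indeed, $f^{-1}\Lambda(\varepsilon)$ is a continuum containing the lower circle whose forward orbit stays away from the upper circle, so it lies in some $\Lambda(\varepsilon')$. By Proposition 3 and Lemma 7, $\Sigma$ is dense and all its points have rotation number $\rho_0$. The case $s=\rho_1$ is symmetric.

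If $s=\alpha$ is not a boundary rotation number, take $p(\Gamma)$ from Section 5.3. The case $s=\beta$ follows by conjugating with $S$.

(b) Transitivity gives $\alpha\le0\le\beta$. Let $s$ be the largest nonpositive number among $\alpha,\rho_0,\rho_1$. The set $B^-$ contains a translate of an $\alpha$-steady tail, whose points have rotation number $\alpha$. It also contains a half-line of $\partial_i$ whenever $\rho_i\le0$. So it contains a point with rotation number $s$, and its speed lies in $[s,0]$.

By Theorem 2 this speed equals $s$, unless $\beta=0$ and $\rho_0,\rho_1<0$. That case is excluded by Theorem 1 applied to $SFS$, which would give $\beta>0$. $\square$

## 7. Proof of Theorem 5

We first build a transitive lift for which every tail in $B^-$ touches $\partial_0$. We then push the points of contact to infinity by a change of coordinates. We use two classical facts about the square $I^2=[0,1]^2$.

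- A nonatomic Borel probability measure with full support that vanishes on $\partial I^2$ is carried to Lebesgue measure by a homeomorphism fixing $\partial I^2$ pointwise [8].
- Let $(z_j)$ and $(z'_j)$ be two finite lists, each of distinct interior points, with $|z_j-z'_j|<\eta$. Then there is an area preserving homeomorphism, $\eta$-close to the identity and fixing $\partial I^2$ pointwise, that sends each $z_j$ to $z_j'$ [2, Chapter 2].

**Step 1: a family of maps.** Let $\kappa(y)=\min(2y,(1+y)/2)$. Let $\mathcal H$ be the set of area preserving homeomorphisms $\psi$ of $I^2$ that agree with $(x,y)\mapsto(x,\kappa(y))$ on $\partial I^2$. By the first fact, $\mathcal H$ is nonempty. It is complete for uniform convergence of maps and their inverses.

Extend each $\psi$ to $\tilde A$ so that it commutes with the integer translations. Let $g$ be the continuous function equal to $-1$ on $[0,\frac13]$, equal to $1$ on $[\frac23,1]$, and affine in between. Define
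$$F=F_\psi=\Psi\circ\psi,\qquad \Psi(x,y)=(x+g(y),y).$$
Then $F$ preserves area, translates $\partial_0$ by $-1$, and translates $\partial_1$ by $1$. For $k\in\mathbb Z$, it sends $\{x\ge k\}$ into $\{x\ge k-1\}$ and $\{x\le k\}$ into $\{x\le k+1\}$. So its rotation interval is $[-1,1]$. Moreover,
$$F(k,y)=\big(k+1,\tfrac{1+y}2\big)\ \text{ if }y\ge\tfrac13,\qquad F^{-1}(k,y)=\big(k+1,\tfrac y2\big)\ \text{ if }y\le\tfrac13.\tag{7}$$

We claim that *every tail $Z$ whose forward orbit lies in $\{x\le0\}$ meets $\partial_0$.* Take an integer $k\le m(Z)$. Then $m(F^nZ)\ge k-n$, so $F^nZ$ contains a point $(k-n,y_n)$. By (7) we must have $y_n<\frac13$, since otherwise this point would escape to the right. By (7) again, $(k,2^{-n}y_n)\in Z$. As $Z$ is closed, $(k,0)\in Z$.

**Step 2: $F_\psi$ is transitive for generic $\psi$.** We follow the category method of [8, 2]. Given nonempty open sets $U,V\subset\tilde A$, the condition that $F_\psi^nU$ meets $V$ for some $n\ge1$ is open in $\psi$. By Baire's theorem, it suffices to show that it is dense.

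Fix $\psi$ and $\eta>0$. Write $z\to w$ if $z$ and $F^{-1}w$ lie in the same open square $(k,k+1)\times(0,1)$, at distance less than $\eta$. This relation is open and invariant under the integer translations.

Let $\Omega$ be the set of points whose projection is forward recurrent and whose orbit avoids the sides of the squares. It has full measure, so it is dense. Suppose that $z,w\in\Omega$ lie in the same square and $|z-w|<\eta$. By recurrence, for suitable $n$ and $k$,
$$z\to Fw\to\dots\to F^{n-1}w\to w+k .$$
The open square is connected, so for any $z,w\in\Omega$ there is a chain from $z$ to some translate of $w$.

A point $z\in\Omega$ close to $(\frac12,0)$ satisfies $z\to z-1$, and one close to $(\frac12,1)$ satisfies $z\to z+1$. By passing through translates of such points and repeating these steps, we can reach any prescribed translate of $w$.

So there is a chain $z_0\to\dots\to z_n$ from $U$ to $V$. After a small perturbation, its points have distinct projections to $A$. The second fact gives an area preserving $\varphi$, $\eta$-close to the identity and fixing $\partial I^2$, whose periodic extension sends $z_j$ to $F^{-1}z_{j+1}$ for all $j<n$. Then $\psi\varphi\in\mathcal H$ and $F_{\psi\varphi}^n(z_0)=z_n$. This proves density.

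**Step 3: the change of coordinates.** Fix a transitive $F=F_\psi$. Choose $1=t_0>t_1>\cdots\to0$ such that
$$F^{\pm1}(\{y\le t_{j+1}\})\subset\{y<t_j\}.$$
Let $h:(0,1]\to[0,\infty)$ be continuous and decreasing, with $h(t_j)=\sqrt j$. Under $F$, the height of a point moves from an interval $[t_{j+1},t_j]$ at most to an adjacent one. Hence $h(p_2Fz)-h(p_2z)\to0$ uniformly as $p_2z\to0$, and
$$|h(p_2F^nz)-h(p_2z)|\le\sqrt{n+1}\qquad(n\ge0).$$

On $\mathbb R\times(0,1]$ put $\Phi(x,y)=(x+h(y),y)$ and $F'=\Phi F\Phi^{-1}$. By the first estimate, $F'$ extends to a homeomorphism of $\tilde A$ that translates $\partial_0$ by $-1$. It commutes with the integer translations, preserves area, is transitive, and translates $\partial_1$ by $1$. By the second estimate, its rotation interval is $[-1,1]$.

Let $B'$ be the set $B^-$ of $F'$. It contains $(-\infty,0]\times\{0\}$. Suppose that $Z=\Phi^{-1}(B'\setminus\partial_0)$ is nonempty. The forward $F$-orbit of $Z$ lies in $\{x\le-h(y)\}\subset\{x\le0\}$. Since $h(y)\to\infty$ as $y\to0$, the set $Z$ is closed in $\tilde A$.

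The map $\Phi$ would send a nonempty compact relatively open subset of $Z$ to a nonempty compact relatively open subset of $B'$, and $B'$ has none. So $Z$ is a tail that misses $\partial_0$, contrary to Step 1. Therefore $B'=(-\infty,0]\times\{0\}$. $\square$
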